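\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the rate of accelerated expansion]{A short proof of the rate of accelerated expansion in a nonlocal epidemic model with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an epidemic model with nonlocal diffusion, a nonlocal reaction term and two free boundaries. Du, Ni and Wang proved that if the dominating diffusion kernel is comparable to $|x|^{-\alpha}$ at infinity, then a spreading epidemic region grows like $t^{1/(\alpha-1)}$ for $1<\alpha<2$, and like $t\ln t$ for $\alpha=2$. We give a short proof which covers all cases at once. It replaces their four lower solutions with moving boundaries by an exponential in time multiplied by a cosine on a fixed interval. The same argument gives the exact leading constant when the kernels have exact power tails, and this constant does not depend on the reaction kernel.
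\end{abstract}

\maketitle

\section{Introduction}

We study the free boundary problem of Wang and Du \cite{WD1,WD2} for the spread of a cholera-like disease:
\begin{equation}\label{model}
\begin{cases}
u_t=d_1(J_1*u-u)-a_{11}u+a_{12}K*v, & t>0,\ g(t)<x<h(t),\\[1mm]
v_t=d_2(J_2*v-v)-a_{22}v+G(u), & t>0,\ g(t)<x<h(t),\\[1mm]
u(x,t)=v(x,t)=0, & t\ge0,\ x\notin(g(t),h(t)),\\[1mm]
\displaystyle h'(t)=\mu\int_{g(t)}^{h(t)}\!\!\int_{h(t)}^{\infty}j(x,y,t)\,dy\,dx, & t>0,\\[4mm]
\displaystyle g'(t)=-\mu\int_{g(t)}^{h(t)}\!\!\int_{-\infty}^{g(t)}j(x,y,t)\,dy\,dx, & t>0,\\[4mm]
h(0)=-g(0)=h_0,\quad (u,v)(x,0)=(u_0,v_0)(x), & |x|\le h_0.
\end{cases}
\end{equation}
Here $*$ denotes convolution in $x\in\R$, and
\[
j(x,y,t):=J_1(x-y)u(x,t)+\rho J_2(x-y)v(x,t).
\]
All of $d_1,d_2,a_{11},a_{12},a_{22},\mu,\rho,h_0$ are positive. The data $u_0,v_0\in C([-h_0,h_0])$ are positive in $(-h_0,h_0)$ and vanish at $\pm h_0$. We assume throughout that
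\begin{itemize}
\item[$(G1)$] $G\in C^2([0,\infty))$, $G(0)=0$, and $G'>0$ on $[0,\infty)$;
\item[$(G2)$] $G(z)/z$ decreases strictly, to a limit smaller than $a_{11}a_{22}/a_{12}$;
\item[\textbf{(J)}] each of $J_1,J_2,K$ is continuous, bounded, even, nonnegative and positive at $0$, and has integral $1$.
\end{itemize}

The unknowns $u$ and $v$ are the densities of the infectious agents and of the infective humans. The ends of the epidemic region $[g(t),h(t)]$ are driven by the outward flux, as in \cite{CDLL}. The reaction terms go back to Capasso and Paveri-Fontana \cite{CP}. When $R_0:=a_{12}G'(0)/(a_{11}a_{22})>1$, they have exactly one positive equilibrium $(u^*,v^*)$, given by
\begin{equation}\label{equil}
a_{11}u^*=a_{12}v^*,\qquad a_{22}v^*=G(u^*).
\end{equation}
Wang and Du proved the following two theorems.

\medskip
\noindent{\bf Theorem A} \cite{WD1}. Problem \eqref{model} has a unique solution $(u,v,g,h)$ for all $t>0$, with $u,v$ continuous and nonnegative and $g,h$ of class $C^1$. As $t\to\infty$, one of two alternatives holds.
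\begin{itemize}
\item[(i)] {\bf Vanishing}: $h-g$ stays bounded and $(u,v)\to(0,0)$ uniformly.
\item[(ii)] {\bf Spreading}: $h\to\infty$, $g\to-\infty$, and $(u,v)\to(u^*,v^*)$ locally uniformly in $\R$. This is possible only if $R_0>1$.
\end{itemize}

\smallskip
\noindent{\bf Theorem B} \cite{WD2}. In the spreading case, $h(t)/t$ and $-g(t)/t$ have a common limit in $(0,\infty]$. It is finite if and only if $\int_0^\infty xJ_i(x)\,dx<\infty$ for $i=1,2$.

\medskip
Du, Ni and Wang \cite{DNW} found the growth rate in the case of infinite speed, for kernels with algebraic tails. We write $a\approx b$ if $a/b$ lies between two positive constants, and $a\sim b$ if $a/b\to1$. Following \cite{DNW}, we call $J_1$ {\bf dominating} if $J_2\le CJ_1$ on $\R$ for some constant $C$, and likewise with the indices exchanged. The tail condition on a kernel $J$ is
\begin{itemize}
\item[$(\mathbf{P_\alpha})$] $J(x)\approx|x|^{-\alpha}$ for $|x|\gg1$.
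\end{itemize}
The aim of this paper is to give a simple proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{DNW}}]\label{th1}
Let one of $J_1,J_2$ be dominating and satisfy $(\mathbf{P_\alpha})$ with $\alpha\in(1,2]$. If the solution of \eqref{model} spreads, then for $t\gg1$,
\[
-g(t),\ h(t)\approx
\begin{cases}
t^{\frac1{\alpha-1}} & \text{if }\alpha\in(1,2),\\
t\ln t & \text{if }\alpha=2.
\end{cases}
\]
\end{theorem}

The proof also yields the following refinement.

\begin{theorem}\label{th2}
Assume in addition that $\mu|x|^\alpha[u^*J_1(x)+\rho v^*J_2(x)]\to\Lambda$ as $|x|\to\infty$. Then, as $t\to\infty$,
\[
-g(t),\ h(t)\sim
\begin{cases}
\Big(\dfrac{2^{2-\alpha}}{2-\alpha}\,\Lambda t\Big)^{\frac1{\alpha-1}} & \text{if }\alpha\in(1,2),\\[3mm]
\Lambda\, t\ln t & \text{if }\alpha=2.
\end{cases}
\]
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item[(i)] The difficult half of Theorem \ref{th1} is the lower bound, and our idea is to use the upper bound to prove it. Let $\ell=h-g$. Soon after a point enters the epidemic region, jumps from near the origin give it a density of order at least $\ell^{-\alpha}$. Local exponential growth brings this close to equilibrium in time $O(\ln\ell)$. By the upper bound, the boundaries cannot move far in that time. So the solution is near equilibrium outside two thin layers, which carry a negligible part of the flux. The free boundary conditions then reduce asymptotically to an ordinary differential equation for $\ell$.

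\item[(ii)] The proof in \cite{DNW} develops a criterion for sub-eigenfunctions on expanding intervals and then verifies four piecewise defined lower solutions with moving boundaries, according to whether $\alpha=2$ and which kernel dominates. It extends the work of Du and Ni \cite{DN1} on the Fisher--KPP equation. Lower solutions with moving boundaries are also the method of the later papers of Li and Wang \cite{LW}, on an epidemic system with local reactions, and of Chen, Du and Ni \cite{CDN}, on the fractional Fisher--KPP equation. We need no such lower solution and no comparison principle for free boundary problems. The only quoted result we use is Theorem A, which fixes the setting.

\item[(iii)] Several ingredients are known. Amplification of a small algebraic tail by the reaction is the usual mechanism of acceleration on the whole line; see Garnier \cite{Ga}, Cabr\'e and Roquejoffre \cite{CR}, and Hu \cite{Hu}, where a whole-line analogue of Lemma \ref{seed} appears. Truncated trigonometric lower solutions are classical; see Diekmann \cite{Di}. The upper bound is essentially that of \cite{DN1,DNW}, written as a differential inequality as in \cite[Lemma 2.1]{LW}. What we have not seen elsewhere is the boundary layer estimate of Lemma \ref{layer} and its use in the flux.

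\item[(iv)] Theorem \ref{th2} is the analogue for \eqref{model} of a scalar result of Du and Ni \cite{DN2}. It was conjectured in \cite[Remark (v)]{DNW} that a leading constant exists and depends on $K$. For the kernels of Theorem \ref{th2} the constant does exist, but it is independent of $K$.
\end{itemize}

\section{A principal sub-eigenfunction on a fixed interval}

In this section we construct the one profile needed for the lower bound. Since only spreading solutions are considered, we have $R_0>1$.

Write $U=(U_1,U_2)=(u,v)$ and $U^*=(u^*,v^*)$. Inequalities between pairs, strict or not, are meant in each component. The first two equations of \eqref{model} read $U_t=\cN[U]$, where $\cN=(\cN_1,\cN_2)$ denotes their right-hand sides. As the kernels are nonnegative and $G$ is increasing, bounded continuous pairs $V,\widetilde V$ satisfy
\begin{equation}\label{mono}
0\le V\le\widetilde V\text{ on }\R,\quad V_i(x)=\widetilde V_i(x)
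\quad\Longrightarrow\quad \cN_i[V](x)\le\cN_i[\widetilde V](x).
\end{equation}

For $\theta>0$, define a positive constant pair by
\[
W_\theta:=\Big(\theta u^*,\ \frac{G(\theta u^*)+\theta G(u^*)}{2a_{22}}\Big).
\]
By \eqref{equil}, $W_\theta=\theta U^*+(0,\delta)$ and $\cN[W_\theta]=\delta\,(a_{12},a_{22})$, where $\delta:=[G(\theta u^*)-\theta G(u^*)]/(2a_{22})$. By $(G2)$, $\delta$ has the sign of $1-\theta$. Thus
\begin{equation}\label{W}
\begin{cases}
W_\theta\ge\theta U^*\ \text{ and }\ \cN[W_\theta]>0 & \text{if }\theta<1,\\
W_\theta\le\theta U^*\ \text{ and }\ \cN[W_\theta]<0 & \text{if }\theta>1.
\end{cases}
\end{equation}

\begin{proposition}\label{bump}
For each $\theta\in(0,1)$ there are $\gamma,L>0$ and a continuous pair $\Phi\ge0$, vanishing outside $(-L,L)$, such that $\Phi(0)\ge\theta U^*$ and
\[
\cN[k\Phi]\ge2\gamma k\Phi\quad\text{on $\R$, for every }k\in[0,1].
\]
\end{proposition}

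\begin{proof}
Let $\phi(x)=\cos\frac{\pi x}{2L}$ for $|x|\le L$, and $\phi(x)=0$ otherwise. Then $\phi(z)\ge\cos\frac{\pi z}{2L}$ for $|z|\le2L$. Since each $J\in\{J_1,J_2,K\}$ is even, for $|x|\le L$ we get
\[
(J*\phi)(x)\ge\int_{-L}^LJ(y)\cos\frac{\pi(x-y)}{2L}\,dy=\phi(x)\int_\R J(y)\phi(y)\,dy.
\]
The last integral tends to $1$ as $L\to\infty$, by dominated convergence. So, given $\epsilon>0$, we can fix $L$ such that $J*\phi\ge(1-\epsilon)\phi$ on $\R$ for all three kernels.

Write $W_\theta=(p,q)$ and put $\Phi:=\phi W_\theta$. By $(G2)$ we have $G(k\phi p)\ge k\phi\,G(p)$, and hence
\[
\cN[k\Phi]\ge k\phi\,\big\{\cN[W_\theta]-\epsilon\,(d_1p+a_{12}q,\ d_2q)\big\}.
\]
By \eqref{W}, $\Phi(0)\ge\theta U^*$, and the pair in braces is at least $2\gamma W_\theta$ if $\epsilon$ and $\gamma$ are small.
\end{proof}

\section{Proof of Theorem \ref{th1}}

From now on the hypotheses of Theorem \ref{th1} are in force. The functions $h$ and $-g$ are nondecreasing, and $\ell(t):=h(t)-g(t)\to\infty$. With $Q_i(z):=\int_z^\infty J_i(y)\,dy$, the equation for $h$ becomes
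\begin{equation}\label{flux}
h'(t)=\mu\int_0^{\ell(t)}\big[Q_1(z)\,u(h(t)-z,t)+\rho\,Q_2(z)\,v(h(t)-z,t)\big]\,dz.
\end{equation}
The same formula gives $-g'(t)$ if $h(t)-z$ is replaced by $g(t)+z$. We compare these speeds with the flux produced by the equilibrium,
\[
F(r):=\mu\int_0^r\big[u^*Q_1(z)+\rho v^*Q_2(z)\big]\,dz.
\]
Its derivative $F'$ is positive and nonincreasing. Our hypotheses give $F'(z)\approx z^{1-\alpha}$ for $z\gg1$, so for $r\gg1$,
\begin{equation}\label{F}
F(r)\approx
\begin{cases}
r^{2-\alpha} & \text{if }\alpha\in(1,2),\\
\ln r & \text{if }\alpha=2.
\end{cases}
\end{equation}
In Subsections 3.1 and 3.2 we prove that
\begin{equation}\label{law}
h'(t)\sim-g'(t)\sim F(\ell(t))\quad\text{as }t\to\infty,
\end{equation}
and in Subsection 3.3 we integrate this relation.

\subsection{Upper bound for $h'(t)$ and $-g'(t)$}

\begin{lemma}\label{upper}
For each $\theta>1$ there are $A,\kappa>0$ such that, for $x\in\R$ and $t>0$,
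\[
U(x,t)\le\theta(1+Ae^{-\kappa t})U^*,\qquad
-g'(t),\ h'(t)\le\theta(1+Ae^{-\kappa t})F(\ell(t)).
\]
\end{lemma}

\begin{proof}
Let $W=W_\theta$, and use \eqref{W} to choose $\kappa>0$ with $\cN[W]\le-\kappa W$. Put $m(t)=1+Ae^{-\kappa t}$, with $A$ so large that $U(\cdot,0)<m(0)W$. Since $m\ge1$, $(G2)$ gives
\[
\cN[mW]\le m\,\cN[W]\le-\kappa mW<m'W.
\]
Suppose that $U<mW$ fails somewhere. As $U$ is continuous, with bounded support on bounded time intervals, there is a first time $t>0$ at which $U_i(x,t)=m(t)W_i$ for some $x$ and $i$. Then $x\in(g(t),h(t))$, and at $(x,t)$ we obtain from \eqref{mono} the contradiction
\[
m'W_i\le\partial_tU_i=\cN_i[U]\le\cN_i[mW]<m'W_i.
\]
Hence $U<mW\le m\theta U^*$. The bounds on $h'$ and $-g'$ follow from \eqref{flux}.
\end{proof}

In particular, $U$ is bounded, and there is a constant $M$ such that
\begin{equation}\label{speed}
-g'(t),\ h'(t)\le MF(\ell(t))\quad\text{for all }t>0.
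\end{equation}
Since $F(r)=o(r)$, this gives $\ell'/\ell\to0$, and therefore
\begin{equation}\label{subexp}
\ln\ell(t)=o(t).
\end{equation}

\subsection{Lower bound for $h'(t)$ and $-g'(t)$}

Let $b:=\max\{d_1+a_{11},\,d_2+a_{22}\}$. For $g(t)<x<h(t)$ we have
\begin{equation}\label{source}
u_t+bu\ge d_1J_1*u+a_{12}K*v,\qquad v_t+bv\ge d_2J_2*v+G(u),
\end{equation}
and every term on the right is nonnegative. We begin with a crude lower bound.

\begin{lemma}\label{seed}
There is $c>0$ such that, for all large $t$,
\[
u(x,t),\ v(x,t)\ge c\,\ell(t)^{-\alpha}\quad\text{for }x\in I:=(g(t-2),h(t-2)).
\]
\end{lemma}

\begin{proof}
Let $J$ be the dominating kernel, $w\in\{u,v\}$ the component that diffuses with $J$, and $\tilde w$ the other component. Put $\eta=\ell(t)^{-\alpha}$. Below, $c$ denotes various positive constants independent of $x$ and $t$.

Fix $r_0>0$ with $J(z)\ge c|z|^{-\alpha}$ for $|z|\ge r_0$. Because the solution spreads, for large $t$ we have $[-r_0-1,r_0+1]\subset I$, and $w\ge c$ on $[-r_0-1,r_0+1]\times[t-2,t]$. Given $x\in I$, all points $y$ of one of the two intervals $\pm[r_0,r_0+1]$ satisfy $r_0\le|x-y|\le\ell(t)$. Hence $J*w\ge c\eta$, and by \eqref{source},
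\[
w_t+bw\ge c\eta\quad\text{in }I\times[t-2,t].
\]
As $w\ge0$, integration in time gives $w\ge c\eta$ in $I\times[t-1,t]$.

Next, $G(u)\ge cu$ since $u$ is bounded. Also $\int_IK(x-y)\,dy\ge\int_0^1K(y)\,dy>0$ for $x\in I$, since $|I|>2$. So, whichever component $\tilde w$ is, the coupling term in \eqref{source} gives
\[
\tilde w_t+b\tilde w\ge c\eta\quad\text{in }I\times[t-1,t].
\]
A second integration gives $\tilde w(\cdot,t)\ge c\eta$ in $I$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{layer}
For each $\theta\in(0,1)$ there is $B>0$ such that, with $D(t):=BF(\ell(t))\ln\ell(t)$ and for all large $t$,
\[
U(x,t)\ge\theta U^*\quad\text{for }g(t)+D(t)\le x\le h(t)-D(t).
\]
\end{lemma}

\begin{proof}
Take $\gamma,L,\Phi$ from Proposition \ref{bump}, and set
\[
B:=\frac{4M}\gamma,\qquad \tau:=\frac3\gamma\ln\ell(t).
\]
By \eqref{subexp}, $t-\tau\to\infty$ as $t\to\infty$. Fix a large $t$ and a point $x_0\in[g(t)+D(t),h(t)-D(t)]$; how large $t$ must be will not depend on $x_0$. On the fixed interval $I_0:=[x_0-L,x_0+L]$ we compare $U$ with
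\[
V(x,s):=e^{\gamma(s-t)}\Phi(x-x_0),\qquad t-\tau\le s\le t.
\]

{\bf Step 1}. We show that $V<U$ on $I_0$ at time $t-\tau$.

By \eqref{speed}, each boundary moves by at most $M(\tau+2)F(\ell(t))$ between the times $t-\tau-2$ and $t$. Since $D(t)=\frac43M\tau F(\ell(t))$, this distance is less than $D(t)-L$ for large $t$. Therefore
\[
I_0\subset\big(g(t-\tau-2),\,h(t-\tau-2)\big).
\]
By Lemma \ref{seed}, both components of $U(\cdot,t-\tau)$ are at least $c\,\ell(t-\tau)^{-\alpha}\ge c\,\ell(t)^{-2}$ on $I_0$. On the other hand, $V(x,t-\tau)=\ell(t)^{-3}\Phi(x-x_0)$, which is smaller for large $t$.

{\bf Step 2}. We show that $V<U$ on $I_0$ up to time $t$.

Otherwise there is a first time $s\in(t-\tau,t]$ at which $V_i(x,s)=U_i(x,s)$ for some $x\in I_0$ and some $i$. This common value is positive, because $e^{bs}U_i(x,s)$ is nondecreasing in $s$ by \eqref{source}. Moreover, $V(\cdot,s)\le U(\cdot,s)$ on all of $\R$, as $V=0$ outside $I_0$. By \eqref{mono} and Proposition \ref{bump}, at $(x,s)$ we have
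\[
\gamma V_i=\partial_sV_i\ge\partial_sU_i=\cN_i[U]\ge\cN_i[V]\ge2\gamma V_i,
\]
which is impossible. Hence $U(x_0,t)>V(x_0,t)=\Phi(0)\ge\theta U^*$.
\end{proof}

\begin{proof}[Proof of \eqref{law}]
Fix $\theta\in(0,1)$ and let $D$ be as in Lemma \ref{layer}. By \eqref{F}, $D\approx\ell^{2-\alpha}\ln\ell$ if $\alpha<2$, and $D\approx(\ln\ell)^2$ if $\alpha=2$. In both cases $D=o(\ell)$ and, by \eqref{F} again, $F(D)=o(F(\ell))$. Keeping only the range $D\le z\le\ell-D$ in \eqref{flux}, we obtain
\[
-g',\ h'\ge\theta\,[F(\ell-D)-F(D)]\ge\theta\,[F(\ell)-2F(D)]=(\theta-o(1))F(\ell).
\]
The second inequality holds because $F'$ is nonincreasing. Letting $\theta\uparrow1$ here, and $\theta\downarrow1$ in Lemma \ref{upper}, gives \eqref{law}.
\end{proof}

\subsection{The rate of $h(t)$ and $-g(t)$}

\begin{proof}[Proof of Theorem \ref{th1}]
By \eqref{law}, $\ell'\sim2F(\ell)$ and $h'\sim-g'\sim\ell'/2$. Since $\ell\to\infty$, it follows that $h\sim-g\sim\ell/2$, and that
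\begin{equation}\label{ode}
\big(\ell^{\alpha-1}\big)'\sim2(\alpha-1)\frac{F(\ell)}{\ell^{2-\alpha}}\quad\text{if }\alpha<2,
\qquad
\Big(\frac{\ell}{\ln\ell}\Big)'\sim\frac{2F(\ell)}{\ln\ell}\quad\text{if }\alpha=2.
\end{equation}
By \eqref{F}, the right-hand sides lie between two positive constants for large $t$. If $\alpha<2$, integration gives $\ell^{\alpha-1}\approx t$. If $\alpha=2$, it gives $\ell/\ln\ell\approx t$; taking logarithms shows that $\ln\ell\sim\ln t$, and so $\ell\approx t\ln t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Now $F'(z)\sim\Lambda z^{1-\alpha}/(\alpha-1)$, so the right-hand sides in \eqref{ode} converge to $2\Lambda/(2-\alpha)$ and $2\Lambda$, respectively. Thus $\ell^{\alpha-1}\sim2\Lambda t/(2-\alpha)$ if $\alpha<2$, and $\ell\sim2\Lambda t\ln t$ if $\alpha=2$. The result follows from $h\sim-g\sim\ell/2$.
\end{proof}

\end{document}
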